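\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ak}{\mathfrak{a}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Sh}{\widehat{\mathcal{S}}}
\newcommand{\wh}{\widehat}
\newcommand{\Lgp}[1]{{}^L#1}
\newcommand{\st}{\mathrm{st}}
\newcommand{\el}{\mathrm{ell}}
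\newcommand{\temp}{\mathrm{temp}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Stable Transfer along an Arbitrary $L$-Homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Langlands asked whether the functorial transfer of stable characters along an $L$-homomorphism $\xi$ is dual to a transfer of functions. Sunohara proved this for injective tempered $\xi$ in characteristic zero, assuming for $p$-adic groups that the characters of $L$-packets form a basis of the stable tempered virtual characters. We answer the question for every $\xi$ over every local field, assuming only the equivariant discrete series packets that are needed to pose it. Transfer exists if and only if the kernel of $\xi$ is finite and its order is invertible in the field. We also determine exactly which rates of exponential decay the transfer preserves. In particular, for tempered $\xi$ we find all pairs $(p,q)$ such that $L^p$-Schwartz functions transfer to $L^q$-Schwartz functions, and $q=p$ is always allowed. For stable packets in characteristic zero, we bound the support of the transferred orbital integrals. The main tool is an invariant Paley--Wiener theorem for exponentially weighted Schwartz spaces.
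\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The comparisons of stable trace formulas envisaged in Beyond Endoscopy \cite{Lan04,FLN10,Lan13} require a way of moving functions from one reductive group to another. This paper determines when that is possible locally, and how much decay survives the passage.

Let $F$ be a local field of any characteristic, and let $H$ and $G$ be connected reductive groups over $F$, with $G$ quasisplit. Let $\xi:\Lgp{H}\to\Lgp{G}$ be an arbitrary $L$-homomorphism. Composition with $\xi$ defines a map $\xi_*:\Phi(H)\to\Phi(G)$ of $L$-parameters.

A parameter $\phi$ has a character $\Theta_\phi$, obtained by parabolic induction from an unramified twist of the character of a discrete series packet. For archimedean $F$ the packets are those of Langlands. For non-archimedean $F$ we take them as given for $H$ and $G$. We ask only that they be finite, non-empty, disjoint, and compatible with unramified twists and conjugation (Hypothesis~\ref{hyp}). We call a function $f'$ on $H(F)$ a \emph{transfer} of a function $f$ on $G(F)$ if
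\begin{equation}\label{eq:transfer}
\Theta_\phi(f')=\Theta_{\xi_*\phi}(f)
\end{equation}
for all $\phi\in\Phi_\temp(H)$. The following question goes back to \cite[Questions A \& B]{Lan13}.

\begin{question}\label{question}
Does every $f\in C_c^\infty(G)$ have a transfer in $C_c^\infty(H)$?
\end{question}

Maximal tori of $\SL_2$ were treated by Gelfand--Graev \cite{GG63} and Langlands \cite{Lan13}. Other special cases have been studied by Johnstone \cite{Joh}, Johnstone--Luo \cite{JL} and Sakellaridis \cite{Sak22}. Wong \cite{Won} defines stable transfer factors for $L$-embeddings on the basis of the refined local Langlands correspondence.

The closest result to ours is the main theorem of Sunohara \cite{Sun25}. He constructs continuous transfer operators for test functions, $K$-finite test functions and Harish-Chandra Schwartz functions when $F$ has characteristic zero and $\xi$ is injective and tempered. For $p$-adic $F$ he assumes a local Langlands correspondence in which the tempered $\Theta_\phi$ form a basis of the stable tempered virtual characters.

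Several situations in Beyond Endoscopy lie outside that theorem. The symmetric powers of $\GL_2$ beyond the first are not injective. Homomorphisms built from a non-trivial Arthur $\SL_2$ are not tempered. Finally, the spectral side of the trace formula extends to functions with integrable derivatives \cite{FLM11}, but not to all Harish-Chandra Schwartz functions, so one needs spaces between $C_c^\infty(G)$ and $\Cc(G)$.

To describe such spaces, let $\ak_{0,G}^*$ be the real span of the rational characters of a minimal Levi subgroup, and let $W^G$ be the relative Weyl group. A \emph{region} for $G$ is a non-empty closed convex $W^G$-invariant subset $C$ of $\ak_{0,G}^*$. It defines a space $\Cc_C(G)$ of functions that satisfy Harish-Chandra's estimates with additional exponential decay prescribed by $C$ (see \S\ref{sec:weights}). There are three main examples.
\begin{itemize}
\item $C=\{0\}$ gives the Harish-Chandra Schwartz space $\Cc(G)$.
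\item $C=(2/p-1)\conv(W^G\rho_G)$ gives the $L^p$-Schwartz space $\Cc^p(G)$, for $0<p\le2$.
\item $C=\ak_{0,G}^*$ gives Casselman's Schwartz space when $F$ is archimedean.
\end{itemize}

Each $\phi\in\Phi(G)$ has a real exponent $\nu(\phi)\in\ak_{0,G}^*/W^G$. We will see that $\Theta_\phi$ extends continuously to $\Cc_C(G)$ exactly when $\nu(\phi)\in C$. Let $\Sh_C(G)$ be the quotient of $\Cc_C(G)$ by the common kernel of these characters. Define $\Sh_c(G)$ and $\Sh_f(G)$ in the same way from test functions and $K$-finite test functions, using all $\phi$.

After replacing $\xi$ by a conjugate, we obtain an affine map
\[
\xi_\ak:\ak_{0,H}^*\longrightarrow\ak_{0,G}^*,\qquad \xi_\ak(\lambda)=d\xi(\lambda)+\nu_\xi,
\]
which carries $\nu(\phi)$ to $\nu(\xi_*\phi)$ (see \S\ref{sec:components}). Its constant term $\nu_\xi$ vanishes if and only if $\xi$ is tempered. We can now state the main theorem.

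\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Every $f\in C_c^\infty(G)$ has a transfer in $C_c^\infty(H)$.
\item[(ii)] Every $K$-finite $f\in C_c^\infty(G)$ has a transfer in $\Cc(H)$.
\item[(iii)] The kernel of $\xi$ is finite, and its order is invertible in $F$.
\end{enumerate}
Suppose that they hold.
\begin{enumerate}
\item[(a)] There is a unique linear operator $\Tc_\xi:\Sh_c(G)\to\Sh_c(H)$ with $\Theta_\phi\circ\Tc_\xi=\Theta_{\xi_*\phi}$ for all $\phi\in\Phi(H)$. It is continuous, and it restricts to a continuous operator $\Sh_f(G)\to\Sh_f(H)$.
\item[(b)] Let $C$ and $D$ be regions for $G$ and $H$. Then $\Tc_\xi$ extends to a continuous operator $\Sh_C(G)\to\Sh_D(H)$ if and only if $\xi_\ak(D)\subseteq C$.
\end{enumerate}
\end{theorem}

The theorem is unconditional for archimedean $F$, and for tori and general linear groups over every local field. It does not require the packets to be stable. We do not construct packets for other groups.

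In characteristic zero, stability turns Theorem~\ref{main} into a statement about orbital integrals. Write $\Sc_c(G)$, $\Sc_f(G)$ and $\Sc_C(G)$ for the spaces of stable orbital integrals of the three kinds of functions, with their quotient topologies. A strongly regular element of $G(F)$ has a Newton point in $\ak_{0,G}/W^G$. For $\GL_n$ it consists of the logarithms of the absolute values of the eigenvalues.

\begin{theorem}\label{geometric}
Suppose that $F$ has characteristic zero, that the characters of the packets of $H$ and $G$ are stable, and that $\ker\xi$ is finite.
\begin{enumerate}
\item[(a)] The operators of Theorem~\ref{main} lift to compatible continuous operators $\Sc_c(G)\to\Sc_c(H)$, $\Sc_f(G)\to\Sc_f(H)$ and, if $\xi_\ak(D)\subseteq C$, $\Sc_C(G)\to\Sc_D(H)$.
\item[(b)] Let $B\subseteq\ak_{0,G}$ be non-empty, compact, convex and $W^G$-invariant. If $f^G\in\Sc_c(G)$ vanishes on the classes with Newton point outside $B$, then its image in $\Sc_c(H)$ vanishes on the classes with Newton point outside ${}^td\xi(B)$.
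\end{enumerate}
\end{theorem}

Sunohara's theorem follows from part (a), with $\xi$ injective and tempered and with $C$ and $D$ equal to $\{0\}$. His basis hypothesis is therefore not needed for existence. Part (b) gives partial information on the problem, raised in \cite[\S1]{Sun25}, of relating the two families of orbital integrals.

For $L^p$-Schwartz spaces the criterion reduces to one number. Let $\theta(\xi)$ be the least $t\ge0$ such that $d\xi(\rho_H)\in t\conv(W^G\rho_G)$.

\begin{corollary}\label{Lp}
Suppose that $\xi$ satisfies condition \textup{(iii)}, and let $0<p,q\le2$.
\begin{enumerate}
\item[(a)] Suppose that $\xi$ is tempered. Every $f\in\Cc^p(G)$ has a transfer in $\Cc^q(H)$ if and only if
\[
\theta(\xi)\Big(\frac2q-1\Big)\le\frac2p-1.
\]
One always has $\theta(\xi)\le1$, so $q=p$ is allowed.
\item[(b)] Suppose that $\xi(h,w)=\psi\big((h,w),\operatorname{diag}(|w|^{1/2},|w|^{-1/2})\big)$ for an $L$-homomorphism $\psi:\Lgp{H}\times\SL_2(\CC)\to\Lgp{G}$ that is tempered on $\Lgp{H}$. If $p\le1$, then $\Tc_\xi$ extends continuously to the quotients of $\Cc^p(G)$ and $\Cc^p(H)$.
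\end{enumerate}
\end{corollary}

As in \cite{Sun25}, we construct $\Tc_\xi$ by pulling back stable Fourier transforms along $\xi_*$. For this we need to know which functions on $\Phi(H)$ are transforms of elements of $\Cc_D(H)$. In Sections~\ref{sec:invariant} and~\ref{sec:stable} we define spaces $\Ss_C(G)$ and $\Ss_C^\st(G)$ by explicit symmetry and decay conditions, and we prove the following.

\begin{theorem}\label{PW}
Let $G$ be any connected reductive group over a local field, and let $C$ be a region for $G$.
\begin{enumerate}
\item[(a)] The invariant Fourier transform is a continuous open surjection $\Cc_C(G)\to\Ss_C(G)$.
\item[(b)] Given packets for $G$, the stable Fourier transform is an isomorphism of topological vector spaces $\Sh_C(G)\to\Ss_C^\st(G)$.
\end{enumerate}
\end{theorem}

For $C=\{0\}$ in characteristic zero, part (a) is due to Arthur \cite{Art94b} and part (b) to Sunohara. For $L^p$-Schwartz spaces of real groups, the spherical analogue of (a) is the theorem of Trombi--Varadarajan \cite{TV71}, and Trombi \cite{Tro82} treated functions with finitely many prescribed $K$-types in real rank one.

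We deduce (a) from the Paley--Wiener theorem for compactly supported functions, a strategy used by Anker \cite{Ank91} in the spherical case. We cut a transform into pieces of bounded size, move each piece to the origin by a central element of a suitable Levi subgroup, and lift it back to $G$ with uniform estimates. The lifting rests on Harish-Chandra's descent for real groups and on an argument of Casselman \cite{Cas77} for non-archimedean groups. In the latter case it is closely related to He's induction map on cocenters \cite{He}.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:invariant} proves Theorem~\ref{PW}(a), and Section~\ref{sec:stable} proves Theorem~\ref{PW}(b). Section~\ref{sec:transfer} proves the results on transfer and ends with examples.

\section{Notation and conventions}\label{sec:notation}

Until Section~\ref{sec:transfer}, $G$ is any connected reductive group over $F$. We often write $G$ for $G(F)$. If $F$ is archimedean, we regard $G(F)$ as a real Lie group with Lie algebra $\mathfrak g$. All our function spaces are Fr\'echet or LF-spaces, so the open mapping and closed graph theorems apply to them.

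\subsection{Levi subgroups}
Fix a minimal parabolic subgroup $P_0$ with Levi factor $M_0$, and a maximal compact subgroup $K$ in good position. Let $\Lc=\Lc^G$ be the set of Levi subgroups containing $M_0$. Write $W=W^G$ for the relative Weyl group and $\Delta_0=\Delta_0^G$ for the set of simple roots.

For $M\in\Lc$ we have the split component $A_M$ of the centre and the usual homomorphism $H_M:M\to\ak_M$, with image $\ak_{M,F}$. We abbreviate the index $M_0$ to $0$, define $\rho=\rho_G$ by $\delta_{P_0}=e^{2\rho\circ H_0}$, and put $\rk M=\dim\ak_0-\dim\ak_M$. Let $\Ac_M\subseteq A_M(F)$ be $X_*(A_M)\otimes\RR_{>0}$ if $F$ is archimedean, and $X_*(A_M)\otimes\varpi^\ZZ$ for a uniformiser $\varpi$ otherwise. The subgroup $H_M(\Ac_M)$ is cocompact in $\ak_M$.

Fix a $W$-invariant inner product on $\ak_0$. Give $\ak_{M,F}$ the Euclidean measure if $F$ is archimedean, and the counting measure otherwise. The projections $\ak_0\to\ak_M$ and $\ak_0^*\to\ak_M^*$ are averages over $W^M$. Hence
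\begin{equation}\label{eq:proj}
\text{these projections map every $W$-invariant convex set into itself.}
\end{equation}
For compact convex $C\subseteq\ak_0^*$ put $s_C(X)=\max_{\lambda\in C}\lambda(X)$. Define $s_B(\lambda)$ similarly for $B\subseteq\ak_0$.

\subsection{Weighted Schwartz spaces}\label{sec:weights}
For $g\in KmK$ with $m\in M_0$, let $\kappa(g)$ be the dominant conjugate of $H_0(m)$, and put $\sigma(g)=\|\kappa(g)\|$. For a compact region $C$ put $w_C(g)=e^{s_C(\kappa(g))}$.

The Iwasawa projection $H_{P_0}(g)$ lies in $\conv(W\kappa(g))$, by \cite{Kos73} and \cite[4.4.4]{BT72}. Thus $\log w_C(g)=\max_{k\in K}s_C(H_{P_0}(kg))$. The cocycle relation for $H_{P_0}$ and \eqref{eq:proj} now give
\begin{equation}\label{eq:weight}
w_C(xy)\le w_C(x)w_C(y),\qquad e^{\lambda(H_M(m))}\le w_C(mn).
\end{equation}
Here $P=MN$ is any semistandard parabolic subgroup, $m\in M$, $n\in N$ and $\lambda\in C\cap\ak_M^*$. Taking $C$ to be the unit ball shows that $\sigma$ is subadditive.

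Let $\Xi$ be Harish-Chandra's spherical function. We use two of its standard properties (see \cite{HC75} and \cite[\S II]{Wal03}). For some $k_0$,
\begin{equation}\label{eq:Xi}
e^{-\rho(\kappa(g))}\ll\Xi(g)\ll e^{-\rho(\kappa(g))}(1+\sigma(g))^{k_0}.
\end{equation}
For every $k$ there is a $k'$ such that
\begin{equation}\label{eq:XiP}
\delta_P(m)^{1/2}\int_N\Xi(mn)(1+\sigma(mn))^{-k'}\,dn\ll\Xi^M(m)(1+\sigma(m))^{-k}.
\end{equation}

Let $C$ be any region. For archimedean $F$, let $\Cc_C(G)$ be the Fr\'echet space of smooth functions for which all the seminorms
\[
\sup_{g\in G}|ufv(g)|\,w_{C'}(g)\,\Xi(g)^{-1}(1+\sigma(g))^k
\]
are finite. Here $C'\subseteq C$ is a compact region, $k\ge0$, and $u,v\in U(\mathfrak g_\CC)$ act by left and right differentiation. For non-archimedean $F$ we omit $u$ and $v$, require $f$ to be bi-invariant under a compact open subgroup, and take the inductive limit over such subgroups.

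By \eqref{eq:Xi}, the region $(2/p-1)\conv(W\rho)$ gives the usual space $\Cc^p(G)$, which is defined by the weights $\Xi^{-2/p}(1+\sigma)^k$. The subspace $C_c^\infty(G)$ is dense in $\Cc_C(G)$. To see this, multiply by $\eta*1_{\{\sigma\le R\}}*\eta$, where $\eta$ is a test function of integral $1$, and let $R\to\infty$.

\section{Invariant Harmonic Analysis}\label{sec:invariant}

\subsection{The invariant Fourier transform}
For $M\in\Lc$, let $T_\el(M)$ be Arthur's set of elliptic virtual tempered representations \cite{Art93}, in the form recalled in \cite[\S3.3]{Sun25}. It contains the discrete series $\Pi_2(M)$, and it is stable under the unit circle $\CC^1$ and under twisting by $i\ak_M^*$. We call the orbits of $\CC^1\times i\ak_M^*$ \emph{components}. Each $\tau\in T_\el(M)$ has a unitary central character $\zeta_\tau$. The induced representations $I_M^G\tau$, with $(M,\tau)$ taken modulo $W$ and $\CC^1$, form a basis of the space of virtual tempered representations of $G$.

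If $F$ is archimedean, we call $\tau$ \emph{normalised} if $\zeta_\tau$ is trivial on $\Ac_M$, and we write $\|\tau\|$ for the norm of its infinitesimal character. If $F$ is non-archimedean, every $\tau$ counts as normalised and $\|\tau\|=0$.

The invariant Fourier transform of $f\in C_c^\infty(G)$ is the family $\wh f=(f_M(\tau,X))$ defined by
\[
\tr I_M^G(\tau_\lambda)(f)=\int_{\ak_{M,F}}f_M(\tau,X)e^{\lambda(X)}\,dX,\qquad M\in\Lc,\ \tau\in T_\el(M),\ \lambda\in\ak_{M,\CC}^*.
\]
The left side equals $\tr\tau_\lambda(f^{(P)})$, where
\[
f^{(P)}(m)=\delta_P(m)^{1/2}\int_K\int_Nf(k^{-1}mnk)\,dn\,dk.
\]
For a smooth function $\beta$ on $\ak_M$, multiplying $f^{(P)}$ by $\beta\circ H_M$ multiplies $f_M(\tau,X)$ by $\beta(X)$.

Let $\Ss_C(G)$ be the space of families $\varphi=(\varphi_M(\tau,X))$, smooth in $X\in\ak_{M,F}$, with the following properties.
\begin{enumerate}
\item[(S1)] For $z\in\CC^1$, $\lambda\in i\ak_M^*$ and $w\in W$,
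\[
\varphi_M(z\tau_\lambda,X)=ze^{\lambda(X)}\varphi_M(\tau,X),\qquad \varphi_{wM}(w\tau,wX)=\varphi_M(\tau,X).
\]
\item[(S2)] If $F$ is non-archimedean, $\varphi$ is supported on finitely many components.
\item[(S3)] For every compact region $C'\subseteq C$, every $k\ge0$ and every constant coefficient differential operator $\partial$ on $\ak_M$, the seminorm
\[
\sup_{\tau\text{ normalised},\ X}|\partial\varphi_M(\tau,X)|\,e^{s_{C'}(X)}(1+\|X\|+\|\tau\|)^k
\]
is finite. If $F$ is non-archimedean, we take only $\partial=1$.
\end{enumerate}
These seminorms define the topology, together with an inductive limit over finite sets of components when $F$ is non-archimedean. We write $\Ss_0(G)$ when $C=\{0\}$.

Let $PW^r(G)$ be the closed subspace of $\Ss_0(G)$ of families that vanish for $\|X\|>r$, and let $PW(G)$ be the inductive limit of these spaces. Let $PW_f(G)$ consist of the elements of $PW(G)$ supported on finitely many components, again with the inductive limit topology.

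In characteristic zero we write $f_G(\gamma)=|D^G(\gamma)|^{1/2}O_\gamma(f)$ for the normalised orbital integral at a strongly regular element $\gamma$. We rely on the following known results.

\begin{theorem}\label{known}\
\begin{enumerate}
\item[(a)] The map $f\mapsto\wh f$ is a continuous surjection from $C_c^\infty(G)$ onto $PW(G)$, and from the $K$-finite test functions onto $PW_f(G)$.
\item[(b)] It extends to a continuous map $\Cc(G)\to\Ss_0(G)$.
\item[(c)] In characteristic zero, if $f\in\Cc(G)$ and $\wh f=0$, then $f_G(\gamma)=0$ for all $\gamma$.
\end{enumerate}
\end{theorem}

In characteristic zero these statements are collected in \cite[\S3.5]{Sun25}, up to a Euclidean Fourier transform in $X$. Part (a) comes from \cite{BDK86,CD90,Bou94} and \cite[Ch.~IV]{MW16}, part (b) from \cite{Art94b}, and part (c) from \cite{Kaz86,Art94a}.

Parts (a) and (b) also hold in positive characteristic. Part (b) is contained in \cite[\S\S VII--VIII]{Wal03}. Arthur's basis depends only on the theory of $R$-groups, which is independent of the characteristic \cite{Sil78,Sil79}. By the Langlands classification, the $I_M^G(\tau_\lambda)$ with $\lambda\in\ak_M^*$, taken modulo $W$ and $\CC^1$, then form a basis of all virtual representations, and likewise for Levi subgroups. So an element of $PW(G)$ defines a linear form on virtual representations that is supported on finitely many Bernstein components and is regular on each induced family of unramified twists. By \cite{BDK86}, such forms are exactly the traces of test functions.

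\subsection{Lifting from a Levi subgroup}
Let $Q=LN$ be a standard parabolic subgroup, with opposite $\bar Q=L\bar N$. For $a\in\Ac_L$, let $d(a)$ be the minimum of $\alpha(H_L(a))$ over the roots $\alpha$ of $A_0$ in $N$, with $d(a)=\infty$ if $L=G$. For $h\in C_c^\infty(L)$ put $h_a(m)=h(a^{-1}m)$. Then
\begin{equation}\label{eq:translate}
(h_a)_M(\tau,X)=\zeta_\tau(a)\,h_M(\tau,X-H_L(a)),\qquad M\in\Lc^L.
\end{equation}
Call $h$ \emph{$t$-cuspidal} if $h_M(\tau,X)=0$ whenever $\rk M<t$. In that case $h$ and $h_a$ have trace zero on every representation of finite length induced from a Levi subgroup of rank less than $t$.

\begin{proposition}\label{lift}
Let $\Omega\subseteq L$ be compact. Let $E$ be a closed subspace of the test functions supported in $\Omega$, of finite dimension if $F$ is non-archimedean. There exist $R\ge0$, a compact set $\Omega'\subseteq G$, and linear maps $\iota_a:E\to C_c^\infty(G)$ for $d(a)\ge R$, such that $f=\iota_ah$ has the following properties.
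\begin{enumerate}
\item[(a)] The function $f$ is supported in $\Omega'a\Omega'$, and
\[
\sup|ufv|\le\delta_Q(a)^{-1/2}\,p_{u,v}(h),
\]
where $p_{u,v}$ is a continuous seminorm on $E$ that does not depend on $a$. If $F$ is non-archimedean, then $u$ and $v$ are omitted, and $f$ is bi-invariant under a compact open subgroup that depends only on $E$.
\item[(b)] If $h$ is $t$-cuspidal and $\rk M\le t$, then
\[
f_M(\tau,X)=\sum_{\substack{w\in W^L\backslash W\\ wM\subseteq L}}(h_a)_{wM}(w\tau,wX).
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof for archimedean $F$]
Put $\mathfrak r=\mathfrak n\oplus\bar{\mathfrak n}$ and $\Delta(m)=|\det(1-\Ad(m);\mathfrak r)|$. Let $\Omega^+$ be a relatively compact open neighbourhood of $\Omega$. As $d(a)\to\infty$, the functions $m\mapsto\Ad(am)|_{\bar{\mathfrak n}}$ and $m\mapsto\Ad(am)^{-1}|_{\mathfrak n}$ tend to $0$ on $\Omega^+$, with all their derivatives. We can therefore choose $R$ so that the functions
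\begin{equation}\label{eq:bounded}
m\longmapsto(1-\Ad(am)^{\pm1})^{-1}|_{\mathfrak r},\qquad m\longmapsto\delta_Q(a)^{-1/2}\Delta(am)^{1/2}
\end{equation}
are defined on $\Omega^+$, and each of their derivatives is bounded uniformly for $d(a)\ge R$.

For such $a$, the map $c_a:G\times\Omega^+\to G$ given by $c_a(x,m)=xamx^{-1}$ is a submersion. Fix $\eta\in C_c^\infty(G)$ of integral $1$. Define $f\in C_c^\infty(G)$ by
\[
f(g)\,dg=(c_a)_*\big(\eta(x)h(m)\Delta(am)^{1/2}\,dx\,dm\big).
\]
The assertion about the support is clear.

We first bound the derivatives of $f$ in $L^1$. Given $Y\in\mathfrak g$, decompose $\Ad(x^{-1})Y=Y_{\mathfrak l}+Y_{\mathfrak r}$ and put $Z=(1-\Ad(am))^{-1}Y_{\mathfrak r}$. The tangent vectors to the curves $s\mapsto(xe^{sZ},e^{sY_{\mathfrak l}}m)$ form a vector field on $G\times\Omega^+$. It is $c_a$-related to the right invariant vector field defined by $Y$. Left invariant vector fields lift in the same way, using $(\Ad(am)^{-1}-1)^{-1}$ and $me^{sY_{\mathfrak l}}$. By the bounds on \eqref{eq:bounded}, the coefficients of these lifts and all their derivatives are bounded on $\operatorname{supp}\eta\times\Omega^+$, uniformly in $a$. Repeated integration by parts gives
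\begin{equation}\label{eq:L1}
\|ufv\|_{L^1(G)}\le\delta_Q(a)^{1/2}\,p'_{u,v}(h),
\end{equation}
with continuous seminorms $p'_{u,v}$ that do not depend on $a$.

To pass to sup norms, choose a compact symmetric neighbourhood $V$ of $1$ with $V^2\subseteq\omega_{\bar N}\omega_L\omega_N$, where the three factors are compact subsets of $\bar N$, $L$ and $N$. Let $x_0,y_0\in\Omega'$. The Sobolev inequality on $V\times V$ gives, for a fixed finite set of pairs $(u,v)$,
\begin{align*}
|f(x_0ay_0)|&\ll\sum_{u,v}\int_{V\times V}|ufv(x_0xayy_0)|\,dx\,dy\\
&\le\vol(V^2\cap aV^2a^{-1})\sum_{u,v}\|ufv\|_{L^1(G)}.
\end{align*}
The second inequality holds because $xay=x'ay'$ forces $x^{-1}x'\in V^2\cap aV^2a^{-1}$. This intersection lies in $(a\omega_{\bar N}a^{-1})\omega_L\omega_N$, whose volume is a constant times $\delta_Q(a)^{-1}$. The same estimate applies to each derivative of $f$. Together with \eqref{eq:L1}, this proves (a).

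For (b), integrate $f$ against invariant functions and apply the Weyl integration formulas for $G$ and $L$. Since $|D^G|=|D^L|\Delta$, we obtain
\begin{equation}\label{eq:orbital}
f_G(\gamma)=\sum_{\gamma'}(h_a)_L(\gamma'),
\end{equation}
where $\gamma'$ runs over the conjugacy classes of $L$ contained in the $G$-class of $\gamma$.

Let $T$ be the centraliser of $\gamma$, and let $M_\gamma=Z_G(A_T)$ be the smallest Levi subgroup containing $T$. Then $g\gamma g^{-1}\in L$ if and only if $gM_\gamma g^{-1}\subseteq L$. By Theorem~\ref{known}(c), applied to the constant terms of $h_a$, the orbital integrals of $h_a$ vanish on Levi subgroups of rank less than $t$. So all terms of \eqref{eq:orbital} vanish if $M_\gamma$ has rank less than $t$.

Now let $\gamma\in M$, with $\rk M\le t$. Either $M_\gamma$ has rank less than $t$, or $M_\gamma=M$. In the second case, the classes $\gamma'$ correspond to the cosets in $L\backslash\{g\in G:gMg^{-1}\subseteq L\}$. Each such coset meets the normaliser of $M_0$, so these cosets are indexed by the $w\in W^L\backslash W$ with $wM\subseteq L$. In both cases,
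\[
f_G(\gamma)=\sum_{w\in W^L\backslash W,\ wM\subseteq L}(h_a)_L(w\gamma w^{-1}).
\]
Multiply by $|D^M(\gamma)|^{1/2}\Theta_{\tau_\lambda}(\gamma)$ and integrate over the conjugacy classes of $M$. This yields
\begin{equation}\label{eq:traces}
\tr I_M^G(\tau_\lambda)(f)=\sum_{w\in W^L\backslash W,\ wM\subseteq L}\tr I_{wM}^L(w(\tau_\lambda))(h_a),
\end{equation}
which is (b) after Fourier inversion.
\end{proof}

\begin{proof}[Proof for non-archimedean $F$]
Choose a compact open subgroup $J$ with an Iwahori factorisation $J=J_{\bar N}J_LJ_N$, so small that $E$ consists of bi-$J_L$-invariant functions. Let $e_J$ be its Haar probability measure. Let $L^+$ be the monoid of $m\in L$ with $mJ_{\bar N}m^{-1}\subseteq J_{\bar N}$ and $m^{-1}J_Nm\subseteq J_N$. Fix $a_0\in\Ac_L\cap L^+$ with $d(a_0)>0$, and choose $R$ so that $a\Omega\subseteq a_0L^+$ for $d(a)\ge R$.

Regard $\mu=\delta_Q^{1/2}h_a\,dm$ as a measure on $G$, and put $f=e_J*\mu*e_J$. For $m\in L^+$, the measure $e_J*\delta_m*e_J$ is the uniform probability measure on $JmJ$, and
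\[
\vol(JmJ)\ge\vol(J)\,[J_{\bar N}:mJ_{\bar N}m^{-1}]=\vol(J)\,\delta_Q(m).
\]
This gives (a).

For (b) we use Casselman's argument \cite{Cas77}. Let $(\pi,V)$ have finite length. By Jacquet's lemma, $V^J$ maps onto $(V_{\bar N})^{J_L}$. For $v\in V^J$ and $m\in L^+$,
\[
\pi(e_J)\pi(m)v=\pi(e_{J_L})\pi(m)\pi(e_{m^{-1}J_{\bar N}m})v.
\]
Thus $\pi(f)$ induces the action of $\mu$ on $(V_{\bar N})^{J_L}$. The same formula shows that $\pi(e_J)\pi(m)$ kills the kernel of $V^J\to V_{\bar N}$ when $m\in a_0^nL^+$ and $n$ is large. The Iwahori factorisation gives $f^{*n}=e_J*\mu^{*n}*e_J$, so $\pi(f)$ is nilpotent on that kernel. Therefore
\[
\tr\pi(f)=\tr(r_{\bar Q}\pi)(h_a),
\]
where $r_{\bar Q}\pi=\pi_{\bar N}\otimes\delta_Q^{1/2}$ is the normalised Jacquet module.

By the geometric lemma \cite[2.12]{BZ77}, the class of $r_{\bar Q}I_M^G(\tau_\lambda)$ is a sum over $w\in W^L\backslash W/W^M$ of terms induced from $L\cap wM$. If $wM\not\subseteq L$, this Levi subgroup has rank less than $t$, and the term vanishes on $h_a$. If $wM\subseteq L$, the double coset is $W^Lw$ and the term is $I_{wM}^L(w(\tau_\lambda))$. This proves \eqref{eq:traces}, and hence (b).
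\end{proof}

\subsection{Proof of the invariant Paley--Wiener theorem}
Theorem~\ref{known}(a) does not supply a continuous linear section. The following standard diagonal argument serves in its place.

\begin{lemma}\label{diagonal}
Let $E\to E'$ be a continuous surjection of Fr\'echet spaces, and let $\omega_1\le\omega_2\le\cdots$ be positive functions on $\ZZ_{>0}$. Suppose that $y_j\in E'$ and that $\omega_k(j)y_j\to0$ as $j\to\infty$, for every $k$. Then the $y_j$ have preimages $x_j$ with $\omega_k(j)x_j\to0$ for every $k$.
\end{lemma}

\begin{proof}
Let $p_1\le p_2\le\cdots$ be seminorms defining the topology of $E$. The quotient seminorms $q_k$ are continuous on $E'$ by the open mapping theorem. For large $j$, let $k(j)$ be the largest $k\le j$ with $\omega_k(j)q_k(y_j)<1/k$. Then $k(j)\to\infty$. It suffices to choose $x_j$ with $\omega_{k(j)}(j)p_{k(j)}(x_j)<1/k(j)$.
\end{proof}

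\begin{proof}[Proof of Theorem~\ref{PW}\textup{(a)}]
\emph{Step 1: continuity.} Let $f\in C_c^\infty(G)$, let $C'\subseteq C$ be a compact region, and let $\lambda\in C'\cap\ak_M^*$. By \eqref{eq:weight} and \eqref{eq:XiP}, each seminorm of $e^{\lambda\circ H_M}f^{(P)}$ in $\Cc(M)$ is bounded by a seminorm of $f$ in $\Cc_C(G)$, uniformly in $\lambda$. Theorem~\ref{known}(b) for $M$ then bounds the unweighted seminorms (S3) of $e^{\lambda(X)}f_M(\tau,X)$ in the same way. By \eqref{eq:proj}, the maximum of $\lambda(X)$ over these $\lambda$ is $s_{C'}(X)$. So $f\mapsto\wh f$ extends by density to a continuous map $\Cc_C(G)\to\Ss_C(G)$.

Openness will follow from surjectivity. For surjectivity it suffices to prove the following statement.
\begin{quote}
If $\varphi\in\Ss_C(G)$ and $\varphi_M=0$ whenever $\rk M<t$, then there is an $f\in\Cc_C(G)$ with $f_M=\varphi_M$ whenever $\rk M\le t$.
\end{quote}
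Indeed, we can then replace $\varphi$ by $\varphi-\wh f$ and $t$ by $t+1$, and the process stops after finitely many steps. Fix such $\varphi$ and $t$.

\emph{Step 2: the choice of constants.} Let $L$ be a standard Levi subgroup and let $r>0$. If $F$ is non-archimedean, we replace $PW^r(L)$ in this proof by its finite-dimensional subspace supported on the components where $\varphi\ne0$.

There is a space $E$ as in Proposition~\ref{lift} that is mapped onto $PW^r(L)$ by $h\mapsto\wh h$. For non-archimedean $F$ this is immediate from Theorem~\ref{known}(a). For archimedean $F$, exhaust $L$ by compact sets $\Omega_n$, and let $E_n$ be the Fr\'echet space of test functions $h$ supported in $\Omega_n$ with $\wh h\in PW^r(L)$. The images of the $E_n$ cover $PW^r(L)$. One of them is not meagre, and is therefore all of $PW^r(L)$ by the open mapping theorem.

Let $\ell=|\Delta_0|$. We define $0=R_0<R_1<\dots<R_{\ell+1}$ recursively. Given $R_i$, we make three choices in order.
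\begin{itemize}
\item Choose $r_i$ so that, for every standard $L$, each $X\in\ak_0$ with $0\le\alpha(X)\le R_i$ for all $\alpha\in\Delta_0^L$ is within distance $r_i$ of $H_L(\Ac_L)$.
\item For every standard $L$, choose a space $E_{i,L}$ that maps onto $PW^{r_i+1}(L)$. Let $R_{i,L}$ be its constant from Proposition~\ref{lift}.
\item Choose $R_{i+1}>R_i$ larger than $R_{i,L}+(r_i+1)\|\alpha\|$ for all $L$ and all roots $\alpha$.
\end{itemize}

Let $X$ be dominant. One of the $\ell+1$ intervals $(R_i,R_{i+1}]$ contains none of the $\ell$ numbers $\alpha(X)$, $\alpha\in\Delta_0$. Choose such an $i$, and define $L$ by $\Delta_0^L=\{\alpha\in\Delta_0:\alpha(X)\le R_i\}$. We call $(i,L)$ the \emph{type} of $X$. If $Q=LN$ is the corresponding standard parabolic subgroup, then
\begin{equation}\label{eq:deep}
\alpha(Y)>R_{i,L}\ge0\quad\text{for all roots $\alpha$ in $N$ and all $Y$ with $\|Y-X\|\le r_i+1$.}
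\end{equation}

\emph{Step 3: cutting $\varphi$ into pieces.} Choose a lattice $\Lambda\subseteq\ak_0$ and a smooth function $\beta$ supported in the unit ball, with $\sum_{j\in\Lambda}\beta(X-j)=1$. For each $j$, choose $w_j\in W$ so that $X_j=w_jj$ is dominant, and put $\beta_j(X)=|W|^{-1}\beta(w_j^{-1}X-j)$. Then $\beta_j$ is supported in the unit ball around $X_j$, and
\begin{equation}\label{eq:partition}
\sum_{j\in\Lambda}\sum_{w\in W}\beta_j(wX)=1.
\end{equation}

Let $(i,L)$ be the type of $X_j$. Choose $a_j\in\Ac_L$ such that $Y_j=H_L(a_j)$ is within distance $r_i$ of $X_j$. For $M\in\Lc^L$ put
\[
\psi_{j,M}(\tau,X)=\zeta_\tau(a_j)^{-1}\,\varphi_M(\tau,X+Y_j)\sum_{w\in W^L}\beta_j(w(X+Y_j)).
\]
Since $W^L$ fixes $Y_j$, the family $\psi_j$ lies in $PW^{r_i+1}(L)$. It vanishes in rank less than $t$.

Let $C_1\subseteq C_2\subseteq\cdots$ be a cofinal sequence of compact regions in $C$, and put $\omega_k(j)=e^{s_{C_k}(X_j)}(1+\|j\|)^k$. The functions $s_{C_k}$ are Lipschitz and $W$-invariant, and the derivatives of the $\beta_j$ are bounded independently of $j$. Hence (S3) shows that $\omega_k(j)\psi_j\to0$ for every $k$, as $j\to\infty$ within one type. By Lemma~\ref{diagonal} there are $h_j\in E_{i,L}$ with $\wh{h_j}=\psi_j$ and $\omega_k(j)h_j\to0$ for every $k$. Each $h_j$ is $t$-cuspidal.

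\emph{Step 4: summation.} By \eqref{eq:deep} we may form $f_j=\iota_{a_j}h_j$. On its support, \eqref{eq:weight} and \eqref{eq:Xi} give
\[
w_{C_k}\ll e^{s_{C_k}(X_j)},\qquad 1+\sigma\ll1+\|j\|,\qquad\Xi^{-1}\ll\delta_Q(a_j)^{1/2}.
\]
By Proposition~\ref{lift}(a), every seminorm of $f_j$ in $\Cc_C(G)$ decreases faster than any power of $1+\|j\|$. There are only finitely many types, so in the non-archimedean case all the $f_j$ are bi-invariant under one compact open subgroup. Thus $f=\sum_jf_j$ converges in $\Cc_C(G)$.

Let $\rk M\le t$. Proposition~\ref{lift}(b), \eqref{eq:translate} and (S1) give
\[
(f_j)_M(\tau,X)=\varphi_M(\tau,X)\sum_{w\in W,\ wM\subseteq L}\beta_j(wX).
\]
The condition $wM\subseteq L$ can be dropped. Indeed, if $\beta_j(wX)\ne0$, then by \eqref{eq:deep} no root outside $L$ vanishes at $wX$, whereas all roots of $wM$ do. Summing over $j$ and using \eqref{eq:partition}, we obtain $f_M=\varphi_M$.
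\end{proof}

\subsection{Supports}
Suppose that $F$ has characteristic zero. A strongly regular element is conjugate to an elliptic element $\gamma$ of some $M\in\Lc$. Its \emph{Newton point} is the $W$-orbit of $H_M(\gamma)$. The point $H_M(\gamma)$ is the linear form $\chi\mapsto\log|\chi(\gamma)|$ on the absolute characters of the centraliser of $\gamma$, so the Newton point depends only on the stable class.

\begin{lemma}\label{support}
Let $B\subseteq\ak_0$ be compact, convex and $W$-invariant. Let $f\in C_c^\infty(G)$ satisfy $f_M(\tau,X)=0$ whenever $X\notin B$. Then $f_G$ vanishes on the classes with Newton point outside $B$.
\end{lemma}

\begin{proof}
We show by induction on $\rk M$ that $f_G(\gamma)=0$ for all $\gamma\in M$ with $H_M(\gamma)\notin B$. Let $\beta\in C_c^\infty(\ak_M\setminus B)$ and put $h=(\beta\circ H_M)f^{(P)}$. The normalised orbital integrals of $h$ are $\beta(H_M(\gamma))f_G(\gamma)$.

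If $\gamma$ lies in some $L\subsetneq M$ and $H_M(\gamma)\notin B$, then $H_L(\gamma)\notin B$ by \eqref{eq:proj}. By induction, the orbital integrals of $h$ vanish on proper Levi subgroups, so properly induced characters vanish on $h$. For $\tau\in T_\el(M)$ we have $\tr\tau(h)=\int\beta(X)f_M(\tau,X)\,dX=0$. Thus $\wh h=0$, and Theorem~\ref{known}(c) completes the induction.
\end{proof}

\section{Stable Harmonic Analysis}\label{sec:stable}

\subsection{$L$-parameters}
We use the Weil form $\Lgp{G}=\wh G\rtimes W_F$. An $L$-homomorphism is a continuous homomorphism over $W_F$ that is algebraic on the connected complex group and preserves semisimple elements. Let $L_F=W_F$ if $F$ is archimedean, and $L_F=\SL_2(\CC)\times W_F$ otherwise. Then $\Phi(G)$ is the set of $\wh G$-conjugacy classes of relevant $L$-homomorphisms $\phi:L_F\to\Lgp{G}$. We write $a_\phi$ for the $\wh G$-coordinate of $\phi$, and $\Phi_2(G)$ for the set of tempered parameters that lie in no proper Levi subgroup.

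We recall some standard facts; see \cite[\S3]{Bor79}, \cite{SZ18}, \cite[\S3.3]{Hai14} and \cite[\S4.2]{Sun25}. Identify $\ak_{M,\CC}^*$ with the Lie algebra of $Z(\wh M)^{\Gamma_F}$ inside $\wh{\mathfrak g}$. Two elements of $\ak_0^*$ are $\wh G$-conjugate if and only if they are $W$-conjugate. The group $\ak_{M,\CC}^*$ acts on $\Phi(M)$ by $\phi_\lambda=|\cdot|^\lambda\phi$. For non-archimedean $F$, the stabiliser of $\phi\in\Phi_2(M)$ is a lattice in $i\ak_M^*$ containing $\operatorname{Hom}(\ak_{M,F},2\pi i\ZZ)$. For archimedean $F$ it is trivial.

The minimal Levi subgroups containing the image of a parameter are the centralisers of the maximal tori of its centraliser. Every element of $\Phi(G)$ has the form $\phi_\lambda$, with $M\in\Lc$, $\phi\in\Phi_2(M)$ and $\lambda\in\ak_{M,\CC}^*$, and the pair $(M,\phi_\lambda)$ is unique up to $W$. Its \emph{exponent} $\nu(\phi_\lambda)$ is the $W$-orbit of $\re\lambda$. As $\lambda$ varies, the $\phi_\lambda$ form a \emph{component} of $\Phi(G)$.

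Suppose that $F$ is archimedean. Call $\phi\in\Phi_2(M)$ \emph{normalised} if $a_\phi$ is trivial on $\RR_{>0}$. For normalised $\phi$, let $\|\phi\|$ be the norm of its infinitesimal character, and put $\langle\phi_\lambda\rangle=1+\|\phi\|+\|\lambda\|$. This defines a function on $\Phi(G)$. For any $\phi\in\Phi(G)$, write $a_\phi(z)=z^{\mu_1}\bar z^{\mu_2}$ on $\CC^\times$. A normalised parameter has $\mu_2=-\mu_1$, and twisting adds $\lambda$ to both $\mu_1$ and $\mu_2$. Hence
\begin{equation}\label{eq:height}
\langle\phi\rangle\asymp1+\|\mu_1\|+\|\mu_2\|,
\end{equation}
where a Weyl invariant norm on a Cartan subalgebra is extended to semisimple elements by conjugation. If $F$ is non-archimedean, every $\phi\in\Phi_2(M)$ counts as normalised, $\|\phi\|=0$, and $\langle\cdot\rangle=1$.

\subsection{Packets}
The following is all that we use of the local Langlands correspondence over a non-archimedean field.

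\begin{hypothesis}\label{hyp}
For each $M\in\Lc$ we are given pairwise disjoint finite non-empty sets $\Pi_\phi\subseteq\Pi_2(M)$, indexed by $\phi\in\Phi_2(M)$, and virtual representations $\pi_\phi=\sum_{\pi\in\Pi_\phi}c_{\phi,\pi}\pi$ with $c_{\phi,\pi}>0$. They satisfy $\pi_{\phi_\lambda}=(\pi_\phi)_\lambda$ for $\lambda\in i\ak_M^*$, and $\pi_{w\phi}=w\pi_\phi$ for $w\in W$.
\end{hypothesis}

This is part of the hypothesis made in \cite[\S4.3]{Sun25}, where the invariance of the coefficients under twists is implicit. It therefore holds for the classical groups listed there. It holds in every characteristic for tori and for $\GL_n$ \cite{LRS93,HT01,Hen00}.

For archimedean $F$ we always take Langlands's packets \cite{Lan89}, with $c_{\phi,\pi}=1$. They satisfy Hypothesis~\ref{hyp} and have bounded size. If $\phi$ is normalised, then so is every $\pi\in\Pi_\phi$, and $\|\pi\|=\|\phi\|$.

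For $\phi\in\Phi_2(M)$ and $\lambda\in\ak_{M,\CC}^*$, we define $\Theta_{\phi_\lambda}$ to be the character of $I_M^G((\pi_\phi)_\lambda)$. It depends only on the class of $\phi_\lambda$ in $\Phi(G)$.

\subsection{Stable Paley--Wiener theorems}
Define $\Ss_C^\st(G)$, $PW^\st(G)$ and $PW_f^\st(G)$ as in Section~\ref{sec:invariant}, with $\Phi_2(M)$ in place of $T_\el(M)$ and with $z=1$ in (S1). Cutting off in $X$ shows that $PW^\st(G)$ is dense in $\Ss_C^\st(G)$. We regard a family $\varphi$ as a function of parameters by setting
\[
\varphi(\phi_\lambda)=\int_{\ak_{M,F}}\varphi_M(\phi,X)e^{\lambda(X)}\,dX.
\]
For $\varphi\in PW^\st(G)$ this is defined on all of $\Phi(G)$. For $\varphi\in\Ss_C^\st(G)$ it is defined when $\re\lambda\in C$. These values depend continuously on $\varphi$. They determine $\varphi$, because $C\cap\ak_M^*$ is non-empty by \eqref{eq:proj}.

The stable Fourier transform of $f$ is the function $\phi\mapsto\Theta_\phi(f)$. The next proposition contains Theorem~\ref{PW}(b).

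\begin{proposition}\label{stablePW}
The stable Fourier transform gives isomorphisms of topological vector spaces
\[
\Sh_C(G)\cong\Ss_C^\st(G),\qquad\Sh_c(G)\cong PW^\st(G),\qquad\Sh_f(G)\cong PW_f^\st(G).
\]
\end{proposition}

\begin{proof}
The stable Fourier transform is the invariant one followed by the map $\Ss_C(G)\to\Ss_C^\st(G)$ that sends $\varphi$ to the family $\sum_{\pi\in\Pi_\phi}c_{\phi,\pi}\varphi_M(\pi,X)$. This map has a section $\mathrm{s}$, given by
\begin{equation}\label{eq:section}
(\mathrm{s}\varphi)_M(z\pi,X)=\frac{z\,c_{\phi,\pi}}{\sum_{\pi'\in\Pi_\phi}c_{\phi,\pi'}^2}\,\varphi_M(\phi,X),\qquad z\in\CC^1,\ \pi\in\Pi_\phi,
\end{equation}
and by $(\mathrm{s}\varphi)_M(\tau,X)=0$ for all other $\tau$.

Both maps preserve (S1) and (S2), by Hypothesis~\ref{hyp}. Both are continuous: for non-archimedean $F$ only finitely many components are involved at a time, and for archimedean $F$ the packets have bounded size and $\|\pi\|=\|\phi\|$. The same formulas give continuous maps on the spaces $PW$ and $PW_f$. The proposition now follows from Theorems~\ref{PW}(a) and~\ref{known}(a) and the open mapping theorem.
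\end{proof}

To pull back along $\xi_*$, we need to describe these spaces in terms of $\lambda$.

\begin{lemma}\label{lambda}
In the following suprema, $\phi\in\Phi_2(M)$ is normalised and $\lambda\in\ak_{M,\CC}^*$.
\begin{enumerate}
\item[(a)] Let $B\subseteq\ak_0$ be non-empty, compact, convex and $W$-invariant. A function $\varphi$ on $\Phi(G)$ is an element of $PW^\st(G)$ supported in $B$ if and only if it satisfies \textup{(S2)}, is entire in $\lambda$, and has
\[
\sup_{\phi,\lambda}|\varphi(\phi_\lambda)|\,e^{-s_B(\re\lambda)}\langle\phi_\lambda\rangle^k<\infty
\]
for all $M$ and $k$. On the space of such $\varphi$, these seminorms may be used in place of \textup{(S3)}.
\item[(b)] On $PW^\st(G)$, the seminorms \textup{(S3)} of $\Ss_C^\st(G)$ are equivalent to the seminorms
\[
\sup_{\phi,\ \re\lambda\in C'}|\partial_\lambda\varphi(\phi_\lambda)|\,\langle\phi_\lambda\rangle^k,
\]
where $C'\subseteq C$ is a compact region and $\partial_\lambda$ has constant coefficients.
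\end{enumerate}
\end{lemma}

\begin{proof}
Condition (S1) says exactly that $\varphi(\phi_\lambda)$ depends only on the class of $\phi_\lambda$ in $\Phi(G)$. Part (a) is then the classical Paley--Wiener theorem on $\ak_{M,F}$ for the set $B\cap\ak_M$, whose support function is the restriction of $s_B$ by \eqref{eq:proj}.

For (b), let $\lambda_0\in C'\cap\ak_M^*$. The function $\lambda\mapsto\varphi(\phi_{\lambda_0+\lambda})$ on $i\ak_M^*$ is the Fourier transform of $e^{\lambda_0(X)}\varphi_M(\phi,X)$. Apply the continuity of the Fourier transform and its inverse on Schwartz spaces, and take the supremum over $\lambda_0$. In both parts the constants do not depend on $\phi$.
\end{proof}

\begin{lemma}\label{spectrum}
Let $\phi\in\Phi(G)$.
\begin{enumerate}
\item[(a)] Some $\varphi\in PW_f^\st(G)$ supported on the component of $\phi$ has $\varphi(\phi)\ne0$.
\item[(b)] Evaluation at $\phi$ extends continuously to $\Ss_C^\st(G)$ if and only if $\nu(\phi)\in C$.
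\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi=\phi'_\mu$, with $\phi'\in\Phi_2(M)$ normalised. For (a), if $F$ is non-archimedean, take the characteristic function of the component. If $F$ is archimedean, take $\varphi_{wM}(w\phi',X)=\beta(X)$ for all $w\in W$, where $\beta\ge0$ is radial, has small support, and has $\beta(0)>0$.

In (b) only the necessity remains to be proved. Suppose that evaluation at $\phi$ is continuous and that $\re\mu\notin C$. On functions supported on the component of $\phi$, evaluation is bounded by finitely many of the seminorms in Lemma~\ref{lambda}(b), with a single $C'$.

The $Y\in\ak_M$ with $\re\mu(Y)>s_{C'}(Y)$ form a non-empty open cone. Choose $Y$ in this cone so that $e(\phi'_\lambda)=e^{\lambda(Y)}$ is a well-defined function on $\mathcal O=\{\phi'_\lambda\}\subseteq\Phi(M)$. This is possible because the stabiliser of $\phi'$ is trivial or a lattice. Let $W'$ be the stabiliser of $(M,\mathcal O)$ in $W$, and put $m_n=\sum_{w\in W'}(e\circ w)^n$. This is a function on the component of $\phi$.

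With $\varphi$ as in (a), the product $m_n\varphi$ lies in $PW^\st(G)$. Our finitely many seminorms take values $O(n^ke^{ns_{C'}(Y)})$ on it, for some $k$. Hence $\limsup_n|m_n(\phi)|^{1/n}\le e^{s_{C'}(Y)}$. On the other hand, $m_n(\phi)$ is a power sum, so
\[
\limsup_n|m_n(\phi)|^{1/n}=\max_{w\in W'}|e(w\phi'_\mu)|\ge e^{\re\mu(Y)}.
\]
This is a contradiction.
\end{proof}

\section{Stable Transfer}\label{sec:transfer}

We return to the setting of the introduction, so $G$ is quasisplit. Write $\xi(h,w)=(\xi(h)a_\xi(w),w)$. Since $\xi$ lies over $W_F$, its kernel is a normal algebraic subgroup of $\wh H$.

\subsection{Functorial transfer on a component}\label{sec:components}
Fix $w_0\in W_F$ with $|w_0|\ne1$ that acts trivially on $\wh H$ and $\wh G$. The element $a_\xi(w_0)$ is semisimple and commutes with $\xi(\wh H)$. Write the hyperbolic part of its polar decomposition as $|w_0|^{\nu_\xi}$, with $\nu_\xi\in\wh{\mathfrak g}$ hyperbolic. Then $\xi(\wh H)$ centralises $\nu_\xi$.

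\begin{lemma}\label{component}
Let $M\in\Lc^H$ and $\phi\in\Phi_2(M)$. There exist $g\in\wh G$, $M'\in\Lc^G$, a normalised $\phi'\in\Phi_2(M')$ and $\mu\in\ak_{M',\CC}^*$ with the following properties. The map $A=\Ad(g)\circ d\xi$ sends $\ak_M^*$ into $\ak_{M'}^*$, we have $\re\mu=\Ad(g)\nu_\xi$, and
\[
\xi_*(\phi_\lambda)=\phi'_{\mu+A\lambda},\qquad\lambda\in\ak_{M,\CC}^*.
\]
\end{lemma}

\begin{proof}
The torus $\xi(Z(\wh M)^{\Gamma_F,\circ})$ centralises $\xi\circ\phi$. Enlarge it to a maximal torus $S$ of the centraliser. The centraliser of $S$ in $\Lgp{G}$ is a minimal Levi subgroup containing the image of $\xi\circ\phi$. Since $G$ is quasisplit, some $g$ conjugates it to a group $\Lgp{M'}$. Then $g$ conjugates $S$ to $Z(\wh{M'})^{\Gamma_F,\circ}$, and $\xi\circ\phi$ to some $\phi'_\mu$. This gives the assertions about $A$ and $\xi_*(\phi_\lambda)$.

Finally, $a_{\xi\circ\phi}(w_0)=\xi(a_\phi(w_0))a_\xi(w_0)$. The two factors commute, and the first generates a relatively compact group because $\phi$ is tempered. Comparing hyperbolic parts gives $\re\mu=\Ad(g)\nu_\xi$.
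\end{proof}

Let $M_0^H$ be the minimal Levi subgroup of $H$. The set $\Phi_2(M_0^H)$ is non-empty. It contains the parameter of the trivial representation if $F$ is archimedean, and the parameter given by a principal $\SL_2$ otherwise. Apply the lemma to one of its elements, and replace $\xi$ by its conjugate under $g$. From now on, then,
\[
d\xi(\ak_{0,H}^*)\subseteq\ak_{0,G}^*,\qquad\nu_\xi\in\ak_{0,G}^*,
\]
and $\xi_\ak=d\xi+\nu_\xi$ is defined.

For general $(M,\phi)$ and $\lambda\in\ak_M^*$, the elements $A\lambda$ and $d\xi(\lambda)$ of $\ak_{0,G}^*$ are conjugate under $\wh G$, and hence under $W^G$. The same holds for $\re\mu+A\lambda$ and $\xi_\ak(\lambda)$. Thus
\begin{equation}\label{eq:exponent}
\|A\|\le\|d\xi\|,\qquad\nu(\xi_*(\phi_\lambda))=W^G\,\xi_\ak(\re\lambda)\quad(\lambda\in\ak_{M,\CC}^*).
\end{equation}
For the same reason, $d\xi$ and $\xi_\ak$ send $W^H$-orbits into $W^G$-orbits.

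\subsection{Finiteness of functorial transfer}
For injective $\xi$ in characteristic zero, the next result is in \cite[\S\S5.1--5.2]{Sun25}, where a theorem of Vinberg is used. We bound the ramification instead. The argument with Borel pairs at the end of the proof is taken from that paper.

\begin{proposition}\label{finite}
Suppose that $\ker\xi$ is finite, of order invertible in $F$. Then $\langle\xi_*\phi\rangle\gg\langle\phi\rangle$ for $\phi\in\Phi(H)$, and only finitely many components of $\Phi(H)$ map into a given component of $\Phi(G)$.
\end{proposition}

\begin{proof}
Let $F$ be archimedean. On $\CC^\times$, write $a_\phi(z)=z^{\mu_1}\bar z^{\mu_2}$ and $a_\xi(z)=z^{\eta_1}\bar z^{\eta_2}$. The corresponding elements for $\xi_*\phi$ are $d\xi(\mu_i)+\eta_i$. All the summands lie in one Cartan subalgebra, and $d\xi$ is injective. So \eqref{eq:height} gives the first claim.

On a fixed component of $\Phi(G)$, the norm of $d\xi(\mu_1-\mu_2)+\eta_1-\eta_2$ is constant. This bounds $\|\phi\|$ for the normalised discrete parameters $\phi$ of Levi subgroups of $H$ that map into the component. There are only finitely many such $\phi$.

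Now let $F$ be non-archimedean, so that the first claim is empty. Put $Z=\ker\xi$ and $n=|Z|$. The group $Z$ is central in $\wh H$. Fix a component of $\Phi(G)$. Choose a finite Galois extension $E/F$ such that $W_E$ acts trivially on $\wh H$ and $\wh G$, and such that $a_\xi$ and the cocycles of all parameters in the component are trivial on the inertia group $I_E$.

If $\xi_*\phi$ lies in the component, then $a_\phi$ is a homomorphism on $W_E$ that maps $I_E$ into $Z$. Since $Z$ is central and $W_E/I_E$ is cyclic, $a_\phi(W_E)$ is abelian. By local class field theory, $a_\phi|_{I_E}$ factors through $\mathcal O_E^\times/(\mathcal O_E^\times)^n$. The subgroup $(\mathcal O_E^\times)^n$ is open because $n$ is invertible in $F$. So $a_\phi$ is trivial on an open subgroup $I'\subseteq I_E$ that is normal in $W_F$ and does not depend on $\phi$.

It remains to see that the parameters with $a_\phi(I')=1$ lie in finitely many components. Their restrictions $\phi_0$ to $\SL_2(\CC)\times I_F$ fall into finitely many $\wh H$-classes. Indeed, homomorphisms from a given finite group to a complex algebraic group form finitely many conjugacy classes, as do $\mathfrak{sl}_2$-triples in a reductive Lie algebra.

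Fix $\phi_0$, and let $\mathcal R$ be the identity component of its centraliser, a reductive group. A relevant extension $\phi$ of $\phi_0$ is determined by the semisimple element $x=\phi(\mathrm{Fr})$. These elements lie in finitely many cosets $\mathcal Rx_i$, where $x_i=\phi_i(\mathrm{Fr})$ for relevant extensions $\phi_i$.

Let $x\in\mathcal Rx_i$. By \cite[Theorem 7.5]{Ste68}, each of $x$ and $x_i$ preserves a Borel pair of $\mathcal R$. After conjugating $x$ by $\mathcal R$, we may assume that it is the same pair, with torus $S$. Then $x\in Sx_i$. Since $x_i$ acts semisimply, $S=S^{x_i,\circ}\cdot(1-\operatorname{Int}x_i)S$. After conjugating by $S$ we therefore have $x\in S^{x_i,\circ}x_i$. The torus $S^{x_i,\circ}$ centralises $\phi_i$, so $\phi$ lies in the component of $\phi_i$.
\end{proof}

\subsection{Existence of transfer}

\begin{proof}[Proof that \textup{(iii)} implies \textup{(i)}, \textup{(a)} and \textup{(b)} in Theorem~\ref{main}]
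By Proposition~\ref{stablePW}, we must study the pullback $\xi^*\varphi=\varphi\circ\xi_*$. Let $\varphi\in PW^\st(G)$ be supported in a set $B$ as in Lemma~\ref{lambda}(a), and put $B'={}^td\xi(B)$. Then $s_{B'}=s_B\circ d\xi$, so $B'$ is $W^H$-invariant.

By Lemma~\ref{component}, $\xi^*\varphi(\phi_\lambda)$ is entire in $\lambda$. By \eqref{eq:exponent} and Proposition~\ref{finite}, for every $k$,
\[
|\xi^*\varphi(\phi_\lambda)|\ll e^{s_B(\xi_\ak(\re\lambda))}\langle\xi_*\phi_\lambda\rangle^{-k}\ll e^{s_B(\nu_\xi)}e^{s_{B'}(\re\lambda)}\langle\phi_\lambda\rangle^{-k}.
\]
The implied constants are bounded by continuous seminorms of $\varphi$. If $\varphi$ is supported on finitely many components, then so is $\xi^*\varphi$, again by Proposition~\ref{finite}. Lemma~\ref{lambda}(a) now shows that
\begin{equation}\label{eq:support}
\xi^*\varphi\text{ lies in }PW^\st(H)\text{ and is supported in }{}^td\xi(B).
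\end{equation}
It also shows that $\xi^*$ is continuous on $PW^\st(G)$ and on $PW_f^\st(G)$. This proves (a) and (i). Uniqueness holds by the definition of $\Sh_c(H)$.

Suppose that $\xi_\ak(D)\subseteq C$. A compact region $D'\subseteq D$ is mapped by $\xi_\ak$ into a compact region $C'\subseteq C$. Differentiate $\xi^*\varphi(\phi_\lambda)=\varphi(\phi'_{\mu+A\lambda})$ with respect to $\lambda$. By \eqref{eq:exponent}, the maps $A$ are uniformly bounded, and $\re(\mu+A\lambda)\in C'$ whenever $\re\lambda\in D'$. With Proposition~\ref{finite}, this bounds each seminorm of $\xi^*\varphi$ in Lemma~\ref{lambda}(b) by finitely many such seminorms of $\varphi$. By density, $\xi^*$ extends to a continuous map $\Ss_C^\st(G)\to\Ss_D^\st(H)$.

Conversely, suppose that such an extension exists. Let $\lambda\in D$ and $\phi\in\Phi_2(M_0^H)$. Evaluation at $\phi_\lambda$ is continuous on $\Ss_D^\st(H)$, so evaluation at $\xi_*(\phi_\lambda)$ extends continuously to $\Ss_C^\st(G)$. By Lemma~\ref{spectrum}(b) and \eqref{eq:exponent}, we have $\xi_\ak(\lambda)\in C$. This proves (b).
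\end{proof}

\begin{remark}
If $G$ is not quasisplit, one may set $\Theta_{\xi_*\phi}=0$ when $\xi_*\phi$ is not relevant. Condition (iii) then still implies (i) and (a). Indeed, $\Phi(G)$ is a union of components of $\Phi(G^*)$, where $G^*$ is the quasisplit inner form. Extension by zero maps $PW^\st(G)$ continuously into $PW^\st(G^*)$, and likewise for $PW_f^\st$. The construction of $\xi^*$ on these spaces uses no packets for $G^*$.
\end{remark}

\subsection{Non-existence of transfer}
Condition (i) clearly implies (ii). It remains to prove that (ii) implies (iii). When (iii) fails, we will find an unbounded family of tempered parameters of $H$ in a single fibre of $\xi_*$.

\begin{proof}[Proof that \textup{(ii)} implies \textup{(iii)}]
Suppose that (iii) fails. Put $M=M_0^H$, and let $T$ be a maximal torus of $M$ defined over $F$, so that $A_T=A_M$. Let $E/F$ be a finite Galois extension that splits $T$, with $E=\CC$ if $F$ is archimedean. Unitary $\chi$-data give a tempered $L$-embedding $\Lgp{T}\to\Lgp{M}$ that identifies $\wh T$ with a maximal torus of $\wh M$ \cite[\S2.6]{LS87}. That construction does not involve the characteristic. For a unitary character $\vartheta$ of $T(F)$, let $\phi_\vartheta$ be the composite of its parameter with this embedding.

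The group $Z=\wh T\cap\ker\xi$ is stable under the Galois action on $\wh T$. Let $T'\to T$ be dual to $\wh T\to\wh T/Z$, and let $\mathcal X$ be the group of unitary characters of $T(F)$ that are trivial on the image of $T'(F)$. The cocycle of $\chi\in\mathcal X$ becomes a coboundary in $\wh T/Z$, so it can be chosen with values in $Z$. Therefore
\begin{equation}\label{eq:fibre}
\xi_*\phi_{\vartheta\chi}=\xi_*\phi_\vartheta,\qquad\chi\in\mathcal X.
\end{equation}

\emph{Step 1: the group $\mathcal X$ is not compact.} We must show that the closure $U$ of the image of $T'(F)$ is not open. If $\ker\xi$ is infinite, then so is $Z$, and $U$ lies in a proper subtorus.

Otherwise $Z=\ker\xi$, and $F$ has a positive characteristic $p$ that divides $|Z|$. Then some $y\in X^*(T_E)$ is not divisible by $p$, but becomes divisible by $p$ on $T'$. Thus $y(U)$ lies in the closed subfield $E^p$. Suppose that $U$ were open. Differentiating at $1$ with increments in $F^p$ would give $dy(\operatorname{Lie}T(F))\subseteq E^p$. The left side is a non-zero $F$-subspace of $E$, so we would have $F\subseteq E^p$. This is impossible, because $E/F$ is separable.

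\emph{Step 2: relevant parameters.} A root $\alpha$ of $\wh T$ in $\wh M$ is a cocharacter of $T_E$. Put $N_\alpha=N_{E/F}\circ\alpha:E^\times\to T(F)$. The character $\alpha\circ a_{\phi_\vartheta}$ of $W_E$ corresponds to a character $c_\alpha\cdot(\vartheta\circ N_\alpha)$ of $E^\times$, where $c_\alpha$ does not depend on $\vartheta$. Call $\vartheta$ \emph{regular} if all these characters are non-trivial. In that case the centraliser of $\phi_\vartheta$ in $\wh{\mathfrak m}$ is $\wh{\mathfrak t}^{\,\Gamma_F}=\ak_{M,\CC}^*$. Hence $\phi_\vartheta\in\Phi_2(M)$, and it defines an element of $\Phi_\temp(H)$.

Each $N_\alpha$ comes from a non-trivial homomorphism of $F$-tori, so it has infinite image. The non-regular characters therefore lie in finitely many cosets of subgroups of infinite index in the unitary dual of $T(F)$. Such cosets cannot cover a group \cite{Neu54}, so a regular $\vartheta$ exists. Fix one.

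Choose $x_\alpha\in E^\times$ with $c_\alpha(x_\alpha)\vartheta(N_\alpha x_\alpha)\ne1$. For small $\varepsilon>0$, the character $\vartheta\chi$ is regular for every $\chi$ in
\[
\mathcal X'=\{\chi\in\mathcal X:|\chi(N_\alpha x_\alpha)-1|<\varepsilon\text{ for all }\alpha\}.
\]
A finite product of circles is compact, so finitely many translates of $\mathcal X'$ cover $\mathcal X$. By Step 1, $\mathcal X'$ contains a sequence $\chi_n$ that leaves every compact set. Put $\phi_n=\phi_{\vartheta\chi_n}\in\Phi_\temp(H)$.

\emph{Step 3: $\Theta_{\phi_n}(f')\to0$ for every $f'\in\Cc(H)$.} If $F$ is archimedean, the differentials of the $\chi_n$ tend to infinity. So $\langle\phi_n\rangle\to\infty$ by \eqref{eq:height}. The stable Fourier transform of $f'$ lies in $\Ss_0^\st(H)$, so it is $O(\langle\phi\rangle^{-1})$ on $\Phi_\temp(H)$, and the claim follows.

If $F$ is non-archimedean, the transform of $f'$ is supported on finitely many components. Choose a finite Galois extension $E'\supseteq E$ of $F$ such that $a_{\phi_\vartheta}$ and all cocycles in these components are trivial on $I_{E'}$. If $\phi_n$ lies in one of the components, then $\chi_n\circ N_{E'/F}$ is unramified. So $\chi_n$ is trivial on the norm of the maximal compact subgroup of $T(E')$, which is open in $T(F)$. The characters trivial on a fixed open subgroup form a compact set. Thus $\Theta_{\phi_n}(f')=0$ for large $n$.

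By Lemma~\ref{spectrum}(a) and Proposition~\ref{stablePW}, some $K$-finite test function $f$ on $G$ has $\Theta_{\xi_*\phi_\vartheta}(f)\ne0$. By \eqref{eq:transfer} and \eqref{eq:fibre}, a transfer $f'\in\Cc(H)$ would have $\Theta_{\phi_n}(f')$ equal to this non-zero number for every $n$. This contradicts Step 3, so (ii) fails.
\end{proof}

Theorem~\ref{main} is now proved.

\subsection{Stable orbital integrals}

\begin{proof}[Proof of Theorem~\ref{geometric}]
By \eqref{eq:proj}, the region $C$ contains a point $\lambda_0\in\ak_G^*$. Multiplication by the stably invariant character $e^{\lambda_0\circ H_G}$ maps $\Cc_C(G)$ continuously into $\Cc(G)$. So orbital integrals converge on $\Cc_C(G)$, and Theorem~\ref{known}(c) holds there. The same applies to $\Cc_D(H)$.

Parabolic induction preserves stability. The Weyl integration formula therefore shows that the stable Fourier transform factors through $\Sc_C(G)$. By Theorems~\ref{PW}(a) and~\ref{known}(c), there is a well-defined continuous map $\Ss_D(H)\to\Sc_D(H)$ that sends $\wh{f'}$ to the stable orbital integrals of $f'$. The required lift is the composite
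\[
\Sc_C(G)\longrightarrow\Ss_C^\st(G)\xrightarrow{\ \xi^*\ }\Ss_D^\st(H)\xrightarrow{\ \mathrm{s}\ }\Ss_D(H)\longrightarrow\Sc_D(H),
\]
where $\mathrm{s}$ is the section \eqref{eq:section}. The same composite works with the spaces $PW$ and $PW_f$. This proves (a).

For (b), let $f\in C_c^\infty(G)$ represent $f^G$, and let $M\in\Lc^G$. If $\delta\in M$ is strongly regular, then $H_M(\delta)$ is the projection of a representative of its Newton point. By \eqref{eq:proj}, $f^G(\delta)=0$ whenever $H_M(\delta)\notin B$. For $\beta\in C_c^\infty(\ak_M\setminus B)$, the stable orbital integrals of $(\beta\circ H_M)f^{(P)}$ therefore vanish. So does its trace on each stable virtual representation $\pi_\phi$, $\phi\in\Phi_2(M)$.

Thus the stable Fourier transform $\varphi$ of $f$ is supported in $B$. By \eqref{eq:support} and \eqref{eq:section}, the family $\mathrm{s}\,\xi^*\varphi$ is supported in ${}^td\xi(B)$. Lemma~\ref{support} for $H$ gives (b).
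\end{proof}

\subsection{$L^p$-Schwartz spaces}

\begin{proof}[Proof of Corollary~\ref{Lp}]
Put $C_\rho=\conv(W^G\rho_G)$, $s=2/p-1$ and $t=2/q-1$. The relevant regions are $C=sC_\rho$ and $D=t\conv(W^H\rho_H)$. The map $\xi_\ak$ is affine and sends $W^H$-orbits into $W^G$-orbits. Hence
\begin{equation}\label{eq:criterion}
\xi_\ak(D)\subseteq C\quad\Longleftrightarrow\quad t\,d\xi(\rho_H)+\nu_\xi\in sC_\rho.
\end{equation}

We claim the following. Suppose that $\nu\in\ak_{0,G}^*$, and that $2\nu$ is zero or the neutral element of an $\mathfrak{sl}_2$-triple centralised by $\xi(\wh H)$. Then
\begin{equation}\label{eq:sl2}
d\xi(\rho_H)+\nu\in C_\rho.
\end{equation}

To prove this, let $\wh\rho_H$ be half the sum of the positive coroots of $\wh H$. Let $y$ be a conjugate of $\wh\rho_H$ under the Weyl group of $\wh H$. Then $2y$ is the neutral element of a principal triple, so $2(d\xi(y)+\nu)$ is zero or the neutral element of a triple in $\wh{\mathfrak g}$. The labels of a weighted Dynkin diagram lie in $\{0,1,2\}$ \cite[\S3.5]{CM93}. So if $x$ is the dominant conjugate of $d\xi(y)+\nu$, then $\rho_G-x$ is dominant and lies in the derived algebra. It is therefore a non-negative combination of simple coroots of $\wh G$. Equivalently, $x$ lies in the convex hull of the orbit of $\rho_G$ under the Weyl group of $\wh G$.

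The element $\rho_H$ is the average of the conjugates of $\wh\rho_H$ under the Weyl group of the dual of $M_0^H$. The elements $d\xi(y)+\nu$ lie in one Cartan subalgebra. So the dominant conjugate $x'$ of $d\xi(\rho_H)+\nu$ lies in the same convex hull, and $\rho_G-x'$ is a non-negative combination of absolute simple roots of $G$. It belongs to $\ak_{0,G}^*$. Averaging over $\Gamma_F$ writes it as a non-negative combination of relative simple roots. This proves \eqref{eq:sl2}.

Taking $\nu=0$ shows that $\theta(\xi)$ is defined and that $\theta(\xi)\le1$. If $\xi$ is tempered, then $\nu_\xi=0$, and \eqref{eq:criterion} reads $t\,\theta(\xi)\le s$. By Theorem~\ref{main}(b), this inequality is sufficient for transfers to exist.

Conversely, suppose that every $f\in\Cc^p(G)$ has a transfer in $\Cc^q(H)$. The continuous map $\xi^*:\Ss_C^\st(G)\to\Ss_0^\st(H)$ then has image in $\Ss_D^\st(H)$. It is continuous into that space by the closed graph theorem, and Theorem~\ref{main}(b) gives the inequality. This proves (a).

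In (b) we have $2\nu_\xi=d\psi(\operatorname{diag}(1,-1))$ and $t=s\ge1$. By \eqref{eq:sl2},
\[
t\,d\xi(\rho_H)+\nu_\xi=(t-1)\,d\xi(\rho_H)+\big(d\xi(\rho_H)+\nu_\xi\big)\in(t-1)C_\rho+C_\rho=tC_\rho.
\]
The result follows from \eqref{eq:criterion} and Theorem~\ref{main}(b).
\end{proof}

\subsection{Examples}
The following examples are unconditional over every local field.

\subsubsection{Tori}
If $H$ and $G$ are tori, condition (iii) says that the homomorphism $G\to H$ dual to $\xi|_{\wh H}$ is smooth and surjective. In characteristic $p$, the map $z\mapsto z^p$ on $\CC^\times$ is dual to the map $x\mapsto x^p$ on $F^\times$. The direct image of a test function is then a measure on a nowhere dense subgroup. This is the simplest instance of the obstruction in positive characteristic.

\subsubsection{Symmetric powers}
Let $H=\GL_2$, $G=\GL_{n+1}$ and $\xi=\operatorname{Sym}^n$, with $n\ge1$. The kernel is $\mu_n$. So Question~\ref{question} has an affirmative answer if and only if the characteristic of $F$ does not divide $n$. Here $d\xi(\rho_H)=\rho_G$, so $\theta(\xi)=1$. When transfer exists, $\Cc^p(G)$ transfers into $\Cc^q(H)$ if and only if $p\le q$.

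\subsubsection{Exterior squares and tensor products}
The exterior square $\GL_4\to\GL_6$ has kernel $\mu_2$, so transfer exists exactly when $F$ does not have characteristic $2$. We have $d\xi(\rho_H)=(2,1,0,0,-1,-2)$. Comparing its partial sums with those of $\rho_G=\frac12(5,3,1,-1,-3,-5)$ gives $\theta(\xi)=4/5$. Away from characteristic $2$, the space $\Cc^1(\GL_6)$ therefore transfers into $\Cc^q(\GL_4)$ exactly for $q\ge8/9$.

The tensor product $\GL_m\times\GL_n\to\GL_{mn}$ has kernel $\CC^\times$. For this homomorphism, Question~\ref{question} has a negative answer over every local field.

\end{document}
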